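\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hughes, Kim and Miller: the double branched cover of a twist-roll spun knot is periodic in the number of twists with period four, and with period two once the knot is summed with an unknotted projective plane. Two extra twists reglue a copy of $S^2\times D^2$ in the cover by a restriction of complex conjugation on $\CP^2$. The first period arises because this map is an involution, and the second because it extends over $\CP^2$. The proof needs no torus surgery, no handle calculus and no division into cases by parity.
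\end{abstract}

\title[Twist-roll spun knots and complex conjugation]{Branched covers of twist-roll spun knots and complex conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a smooth closed surface $F\subset S^4$, let $\Sigma_2(F)$ be the double cover of $S^4$ with branch set $F$. For a knot $K\subset S^3$, let $\tau^m\rho^n(K)$ be the 2-knot that Litherland \cite{litherland} obtains by spinning $K$ with $m$ twists and $n$ rolls. Let $P_\pm$ be the unknotted projective plane with normal Euler number $\pm2$. Its double branched cover is $\mp\CP^2$ \cite{kuiper,massey}, so
\begin{equation}\label{eq:sum}
\Sigma_2(F\#P_\pm)\cong\Sigma_2(F)\#(\mp\CP^2).
\end{equation}
We give a new proof of the following theorem.

\begin{theorem}[{Hughes--Kim--Miller \cite[Theorem 1.1]{hkm}}]\label{thm:main}
Let $K$ be a knot in $S^3$ and let $m,n\in\mathbb{Z}$. There are orientation-preserving diffeomorphisms
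\begin{align*}
\Sigma_2(\tau^m\rho^n(K))&\cong\Sigma_2(\tau^{m+4}\rho^n(K)),\\
\Sigma_2(\tau^m\rho^n(K)\#P_\pm)&\cong\Sigma_2(\tau^{m+2}\rho^n(K)\#P_\pm).
\end{align*}
\end{theorem}

Its main application is to the homotopy complex projective planes of Miyazawa \cite{miyazawa}. We recall the deduction from \cite{hkm}.

\begin{corollary}[{\cite[Corollary 1.2]{hkm}}]\label{cor:pretzel}
If $J$ is the $(-2,3,7)$ pretzel knot, then $\Sigma_2((\#_k\tau^0\rho^1(J))\#P_+)\cong\overline{\CP}^2$ for every $k\ge0$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:pretzel}]
Teragaito \cite{teragaito} showed that $\tau^{18}\rho^1(J)$ is unknotted. Since $18$ is even, Theorem \ref{thm:main} gives $\Sigma_2(\tau^0\rho^1(J))\#\overline{\CP}^2\cong\overline{\CP}^2$. Apply this $k$ times.
\end{proof}

We know of two earlier approaches to Theorem \ref{thm:main}. Hughes, Kim and Miller express the cover as a surgery on an unknotted torus and compute the gluing separately for even and odd $m$. They then construct two self-isotopies of the torus, the second by moves on banded unlink diagrams.

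The work closest to ours is that of Kuhrman \cite[Theorem 1.4]{kuhrman}, who showed that two extra twists change the cover by a Gluck twist. He isotopes the lifted monodromy to the identity or to the covering involution, according to the parity of $m$. The two covers then become surgeries on homotopic circles in one mapping torus, and he compares the framings. To finish, he quotes two facts: a double Gluck twist is trivial \cite{gluck}, and a Gluck twist is undone by a $\pm\CP^2$ summand (see Melvin \cite{melvin} and \cite[Exercise 5.2.7]{gs}). He states the second diffeomorphism for simply connected covers \cite[Corollary 2.8]{kuhrman}. That hypothesis can be removed using the general form of the second fact, which is proved by handle calculus in \cite[Section 3]{kpr}.

We keep Kuhrman's idea of regluing $S^2\times D^2$ and simplify both halves of his argument, without using any of the results in the last two paragraphs. First, we compare the two knots before passing to the cover. One change of coordinates does this for all $m$, so there is no lifted monodromy to identify and no framed circle to follow. Second, we use a different gluing map in the isotopy class of the Gluck twist, namely complex conjugation on the boundary of a tube about $\mathbb{RP}^1\subset\CP^2$. This map squares to the identity and is already defined outside the tube. Both of the quoted facts are thereby replaced by the single computation \eqref{eq:conj}.

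\subsection*{Organization}
Section \ref{sec:main} recalls Litherland's definition, describes the regluing, and proves Theorem \ref{thm:main}. It ends with comments on sharpness and on covers of higher degree.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $B^3$ be the unit ball in $\mathbb{R}\times\mathbb{C}$, with coordinates $(t,z)$ and boundary $S^2$. Let $D^2$ be the unit disk in $\mathbb{C}$, with coordinate $w$, and put $N=S^2\times D^2$. If $\partial M=S^2\times S^1$, then $M\cup_fN$ denotes the result of gluing each $x\in\partial N$ to $f(x)\in\partial M$. Its diffeomorphism type depends only on the isotopy class of $f$. We will use the gluing maps
\[
G(t,z,w)=(t,wz,w),\qquad C(t,z,w)=(-t,w\bar z,w).
\]
The map $G$ is the Gluck twist. \emph{The maps $C$ and $G$ are isotopic}, because they differ by $(t,z)\mapsto(-t,\bar z)$, a rotation of $S^2$ that does not depend on $w$.

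We next recall the definition of $\tau^m\rho^n(K)$ from \cite{litherland}. Use the $0$-framing to give a tubular neighborhood of $K$ coordinates $(t,z)\in(\mathbb{R}/2\pi\mathbb{Z})\times\mathbb{C}$. Deleting the ball $t^2+|z|^2<1$ from $(S^3,K)$ leaves a ball with a knotted arc, $(B,\mathring K)$. Here $\partial B=S^2$, and $\partial\mathring K$ consists of the poles $(\pm1,0)$. Choose a smooth monotone function $\beta=\beta(|z|)$ that equals $2\pi$ for $|z|\le2$ and $0$ for $|z|\ge3$. For $a\in\mathbb{R}$ and $n\in\mathbb{Z}$, set
\[
\phi_{a,n}(t,z)=(t+n\beta,\ e^{ia\beta}z),
\]
and extend by the identity to a diffeomorphism of $(B,\mathring K)$. These maps satisfy $\phi_{a,n}\circ\phi_{a',n'}=\phi_{a+a',n+n'}$, and $\phi_{a,n}$ acts on $\partial B$ by $z\mapsto e^{2\pi ia}z$. For integers $m,n$, the mapping torus
\[
M_m=(B\times\mathbb{R})\big/\big((x,s+1)\sim(\phi_{m,n}(x),s)\big)
\]
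therefore has boundary $S^2\times S^1$, where $w=e^{2\pi is}$. Let $A_m\subset M_m$ be the image of $\mathring K\times\mathbb{R}$. By definition,
\[
(S^4,\tau^m\rho^n(K))=(M_m,A_m)\cup_{\id}(N,\partial\mathring K\times D^2).
\]
(Other conventions change the signs of $m$ and $n$, which does not affect the theorem.) From now on we fix $K$ and $n$, and abbreviate $\Sigma_2(\tau^m\rho^n(K))$ to $X_m$.

The following proposition is Kuhrman's theorem with $C$ in place of $G$. Our proof returns to Zeeman's original description of twisting as a change of gluing map \cite{zeeman}.

\begin{proposition}\label{prop:reglue}
Fix $m$, and let $E\subset X_m$ be the preimage of $M_m$. There is an identification $\partial E=S^2\times S^1$ such that, as oriented manifolds,
\[
X_{m+2k}\cong E\cup_{C^k}N\qquad\text{for every }k\in\mathbb{Z}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:reglue}]
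The formula $H(x,s)=(\phi_{2ks,0}(x),s)$ defines an orientation-preserving diffeomorphism $(M_{m+2k},A_{m+2k})\to(M_m,A_m)$, since
\[
H(x,s+1)\sim(\phi_{m+2k+2ks,\,n}(x),s)=H(\phi_{m+2k,\,n}(x),s).
\]
On the boundary $H$ equals $G^{2k}$. Hence
\begin{equation}\label{eq:down}
(S^4,\tau^{m+2k}\rho^n(K))\cong(M_m,A_m)\cup_{G^{2k}}(N,\partial\mathring K\times D^2).
\end{equation}

Give $S^2$ the stereographic coordinate $\zeta=z/(1-t)$, so that the poles are $0$ and $\infty$, and $G(\zeta,w)=(w\zeta,w)$. The part of $X_m$ lying over $N$ is the double cover of $N$ branched along $\{0,\infty\}\times D^2$, which is
\[
q\colon N\to N,\qquad q(\zeta,w)=(\zeta^2,w).
\]
This identifies $\partial E$ with $S^2\times S^1$ in such a way that the covering $E\to M_m$ restricts to $q$ on the boundary. Since $(w^k\zeta)^2=w^{2k}\zeta^2$, we have $q\circ G^k=G^{2k}\circ q$. The coverings $E\to M_m$ and $q$ thus fit together into a double cover
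\[
E\cup_{G^k}N\longrightarrow M_m\cup_{G^{2k}}N
\]
branched along the 2-knot in \eqref{eq:down}. So $X_{m+2k}\cong E\cup_{G^k}N\cong E\cup_{C^k}N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $C^2=\id$, Proposition \ref{prop:reglue} gives
\[
X_{m+4}\cong E\cup_{\id}N\cong X_m.
\]
The second diffeomorphism comes from recognizing $C$ as complex conjugation.

\begin{claim}\label{claim:extend}
For either sign, $C$ extends to a diffeomorphism of $N\#(\pm\CP^2)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:extend}]
Regard $\mathbb{C}^2$ both as $S^4\setminus\{\infty\}$ and as the affine chart $\{[u:1:v]\}$ of $\CP^2$. Embed $B^3\times S^1$ in $\mathbb{C}^2$ by
\[
e(t,z,w)=\Big(\frac{2+t}{2-t}\,w,\ \frac{z}{2-t}\Big)=[(2+t)w:2-t:z].
\]
This spins a smooth ball in the half-space $\mathbb{R}_{>0}\times\mathbb{C}$ about the plane $0\times\mathbb{C}$, so $e$ is the first piece of the usual spinning decomposition $S^4=(B^3\times S^1)\cup_{\id}N$. (The choice of ball is immaterial, since embeddings of $B^3$ in the half-space are unique up to reflection and compactly supported isotopy.) Replacing the point at infinity by the line at infinity is a connected sum with $\CP^2$ away from the image of $e$. Hence
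\[
N'=\CP^2\setminus\operatorname{int}e(B^3\times S^1),
\]
with boundary parametrized by $e$, is $N\#(\varepsilon\CP^2)$ for one of the signs $\varepsilon$.

Let $\sigma[a:b:c]=[\bar b:\bar a:\bar c]$. This is complex conjugation in the coordinates $[a+b:i(a-b):c]$. Using $w\bar w=1$, we find
\begin{equation}\label{eq:conj}
\begin{aligned}
\sigma(e(t,z,w))&=[2-t:(2+t)\bar w:\bar z]\\
&=[(2-t)w:2+t:w\bar z]=e(-t,w\bar z,w).
\end{aligned}
\end{equation}
Thus $\sigma$ preserves $N'$ and restricts to $C$ on its boundary.

The reflection $t\mapsto-t$ reverses the orientation of $N$ and commutes with $C$ on $\partial N$. Conjugating by it gives the extension for the sign $-\varepsilon$.
\end{proof}

The identity of $E$ and the extension from Claim \ref{claim:extend} together give the middle diffeomorphism in
\begin{align*}
X_{m+2}\#(\mp\CP^2)&\cong E\cup_C\big(N\#(\mp\CP^2)\big)\\
&\cong E\cup_{\id}\big(N\#(\mp\CP^2)\big)\cong X_m\#(\mp\CP^2).
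\end{align*}
It preserves orientation because it is the identity on $E$. By \eqref{eq:sum}, this is the second assertion of the theorem.
\end{proof}

Geometrically, the core of the tube in Claim \ref{claim:extend} is a one-sided curve in the fixed set $\mathbb{RP}^2$ of $\sigma$. Conjugation rotates each normal 3-ball through $\pi$ about the axis tangent to $\mathbb{RP}^2$, and that axis turns over once along the curve. The same effect lies behind Edmonds' theorem that an involution preserving an orientation and a spin structure has orientable fixed set \cite{edmonds}.

The period four in Theorem \ref{thm:main} cannot be reduced to two. When $m=n=0$, the manifold $E$ is $\mathring Y\times S^1$, where $\mathring Y$ is the double branched cover $Y$ of $K$ with a ball removed. So $X_0$ and $X_2$ are the untwisted and twisted spins of $Y$. Plotnick \cite{plotnick} showed that these are not homotopy equivalent when $Y$ is aspherical.

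\begin{remark}
The proof applies equally to the $d$-fold cyclic branched cover $\Sigma_d$. Take $q(\zeta,w)=(\zeta^d,w)$. Then $q\circ G=G^d\circ q$ and $G$ commutes with the covering transformations, so $d$ extra twists reglue $N$ by $C$. Therefore
\begin{align*}
\Sigma_d(\tau^m\rho^n(K))&\cong\Sigma_d(\tau^{m+2d}\rho^n(K)),\\
\Sigma_d(\tau^m\rho^n(K))\#(\pm\CP^2)&\cong\Sigma_d(\tau^{m+d}\rho^n(K))\#(\pm\CP^2).
\end{align*}
\end{remark}

\begin{thebibliography}{HKM24}

\bibitem[Edm81]{edmonds}
A.~L. Edmonds, \emph{Orientability of fixed point sets}, Proc. Amer. Math. Soc. \textbf{82} (1981), 120--124.

\bibitem[Glu62]{gluck}
H.~Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. \textbf{104} (1962), 308--333.

\bibitem[GS99]{gs}
R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

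\bibitem[HKM24]{hkm}
M.~Hughes, S.~Kim and M.~Miller, \emph{Branched covers of twist-roll spun knots and turned twisted tori}, arXiv:2402.11706.

\bibitem[KPR23]{kpr}
D.~Kasprowski, M.~Powell and A.~Ray, \emph{Gluck twists on concordant or homotopic spheres}, Math. Res. Lett. \textbf{30} (2023), 1787--1811.

\bibitem[Kuh25]{kuhrman}
J.~Kuhrman, \emph{More exotic $\mathbb{RP}^2$-knots and homotopy spheres}, arXiv:2507.03798.

\bibitem[Kui74]{kuiper}
N.~H. Kuiper, \emph{The quotient space of $\mathbb{C}P(2)$ by complex conjugation is the 4-sphere}, Math. Ann. \textbf{208} (1974), 175--177.

\bibitem[Lit79]{litherland}
R.~A. Litherland, \emph{Deforming twist-spun knots}, Trans. Amer. Math. Soc. \textbf{250} (1979), 311--331.

\bibitem[Mas73]{massey}
W.~S. Massey, \emph{The quotient space of the complex projective plane under conjugation is a 4-sphere}, Geom. Dedicata \textbf{2} (1973), 371--374.

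\bibitem[Mel77]{melvin}
P.~Melvin, \emph{Blowing up and down in 4-manifolds}, Ph.D. thesis, University of California, Berkeley, 1977.

\bibitem[Miy23]{miyazawa}
J.~Miyazawa, \emph{A gauge theoretic invariant of embedded surfaces in 4-manifolds and exotic $P^2$-knots}, arXiv:2312.02041.

\bibitem[Plo86]{plotnick}
S.~P. Plotnick, \emph{Equivariant intersection forms, knots in $S^4$, and rotations in 2-spheres}, Trans. Amer. Math. Soc. \textbf{296} (1986), 543--575.

\bibitem[Ter94]{teragaito}
M.~Teragaito, \emph{Twist-roll spun knots}, Proc. Amer. Math. Soc. \textbf{122} (1994), 597--599.

\bibitem[Zee65]{zeeman}
E.~C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.

\end{thebibliography}
\end{document}
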